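\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ls}{L^{\rm sy}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\begin{document}

\title[Generic decay structure]
{Generic decay structure of symmetric hyperbolic systems with non-symmetric relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric hyperbolic system with a constant non-symmetric relaxation matrix, decay depends on delicate algebraic conditions, and the known rates deteriorate with the number of unknowns. We show that this dependence disappears when the skew-symmetric part of the relaxation is a generic periodic function, which may be arbitrarily close to any constant matrix. The symmetric part only has to be nonzero. If the coupling is periodic in time and respects prescribed conservation laws, then the Kawashima-Shizuta condition alone is necessary and sufficient for decay of the type $(1,3+\eps)$, and the number $3$ is optimal. If it acts on all components, then every system decays with at most the regularity-loss of the Timoshenko system. The same holds for couplings periodic in space when no characteristic speed vanishes. In the last two cases we determine exactly when the decay is exponential, and we prove global nonlinear stability in every space dimension. No assumption is made on the multiplicity of the characteristics.
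\end{abstract}

\maketitle

Keywords: Decay structure, Regularity-loss, Symmetric hyperbolic system, Genericity, Nonlinear stability

MSC 2020: 35B35, 35B40, 35L40, 35L60

\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of solutions to
\begin{equation}\label{sys}
u_t+\sum_{j=1}^nA^ju_{x_j}+Lu=0,\qquad L=\Ls+J,
\end{equation}
with
\begin{equation}\label{ID}
u|_{t=0}=u_0,
\end{equation}
where $u=u(t,x)\in\R^m$ and $x\in\R^n$. Our standing hypothesis is the following.
\begin{description}
\item[Condition (A)] The matrices $A^j$ and $\Ls$ are constant, real and symmetric, with $\Ls\ge0$ and $\Ls\ne0$. The matrix $J$ is real and skew-symmetric, and it is a smooth $2\pi$-periodic function either of $t$ or of $x_1,\dots,x_n$.
\end{description}
We put $A(\xi)=\sum A^j\xi_j$ and $B=(\Ls)^{1/2}$. Solutions satisfy
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|u\|_{L^2}^2+\|Bu\|_{L^2}^2=0 .
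\end{equation}
The coupling $J$ removes no energy, and $Bu$ may be a single scalar. The basic problem is to decide when, and how fast, this dissipation reaches the other components.

The existing theory deals mainly with constant $L$. We say that the system is of the type $(p,q)$ if
\begin{equation}\label{type}
|\hat u(t,\xi)|\le Ce^{-c\la(\xi)t}|\hat u_0(\xi)|
\end{equation}
holds with $\la(\xi)=|\xi|^{2p}/(1+|\xi|^2)^q$. When $q>p$, decay costs derivatives of the data, and one speaks of regularity-loss. The two classical criteria are as follows.

\begin{pro}[Constant relaxation (\cite{UKS,SK,UDK1})]\label{known}
Let $L$ be constant, and assume:
\begin{description}
\item[Condition (K)] There is a smooth odd family $K(\omega)$, $\omega\in S^{n-1}$, of real skew-symmetric matrices with $[K(\omega)A(\omega)]^{\rm sy}>0$ on $\ker L$.
\end{description}
If $J=0$, the system is of the type $(1,1)$. For general $J$, it is of the type $(1,2)$ under the further hypothesis:
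\begin{description}
\item[Condition (S)] There is a real symmetric $S$ such that $[SL]^{\rm sy}+\Ls$ is nonnegative with kernel $\ker L$, and $i[SA(\omega)]^{\rm asy}\ge0$ on $\ker\Ls$ for all $\omega$.
\end{description}
\end{pro}

By Shizuta-Kawashima \cite{SK}, (K) means that no eigenvector of any $A(\omega)$ lies in $\ker L$. It is thus necessary. Condition (S), which carries the dissipation from the range of $\Ls$ to $(\ker L)^\perp$, is more special. Ueda-Duan-Kawashima \cite{UDK2} studied two models outside this theory and obtained the types $(m-3,m-2)$ and $((3m-10)/2,2(m-3))$, by means of more and more compensating matrices as $m$ grows. Their work raises the question of the decay structure of a general system, and they also ask about nonlinear stability in the presence of regularity-loss.

Algebraic criteria for constant $L$ were later given by Ueda \cite{Ue}, Maekawa-Ueda \cite{MU} and, for $n=1$, Crin-Barat-Liverani-Shou-Zuazua \cite{CLSZ}; see Beauchard-Zuazua \cite{BZ} for the link with the Kalman rank condition. The exponents in these works depend on how the criterion is met. Variable relaxation has been treated under the Kawashima-Shizuta condition, in \cite{CDZ} for dependence on $x$ and in \cite{CSZ} for dependence on $t$. The same condition underlies the global existence theorems of Hanouzet-Natalini \cite{HN} and Yong \cite{Yo}.

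Our aim is to show that both Condition (S) and the growth of the exponents with $m$ belong to exceptional couplings. For an open and dense set of periodic $J$, and for all $m$ and $n$, we prove the following.
\begin{itemize}
\item[(I)] Let $J=J(t)$ respect a prescribed kernel of $L$. Then (K) alone is necessary and sufficient for the type $(1,3+\eps)$ for all $\eps>0$, and $3$ cannot be lowered (Theorem \ref{thm1} and Proposition \ref{ex}).
\item[(II)] Let $J$ act on all components. If $J=J(t)$, then with no condition at all,
\[
\|u(t)\|_{H^k}\le C(1+t)^{-\ell/2}\|u_0\|_{H^{k+\ell}} .
\]
If $J=J(x)$, the same holds when $\det A(\omega)\ne0$. The exponent is optimal, and an explicit condition on $A^j$ and $\Ls$ is equivalent to exponential decay (Theorems \ref{thm2} and \ref{thm3}).
\item[(III)] Every quasilinear symmetric hyperbolic system with such a linear part has global solutions for small smooth data. This holds for all $n\ge1$ in (II) and for $n\ge3$ in (I) (Theorem \ref{thm5}).
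\end{itemize}
In both (I) and (II) there are systems for which no constant $J$ works. We do not obtain explicit constants, we do not know whether $\eps=0$ is allowed in (I), and we do not treat $J(x)$ with a prescribed kernel.

The proofs count parameters. A wave that escapes the dissipation solves an overdetermined system, and this imposes many conditions on the derivatives of $J$. The idea goes back to Gromov \cite[\S2.3.8]{Gro}, whose algebraic method was used in control theory in \cite{CL,ACO}. For ordinary differential equations, see also the observability criterion of \cite{SM} and the stabilization by rotation in \cite{CDI}. Such a count gives no control of the loss of derivatives, and the main work lies in making it uniform at infinite frequency. For (I) we take a closure in the space of jets. For (II) we compactify the frequencies in a Grassmannian and reduce distribution solutions of the limit systems to smooth solutions in fewer variables. This borrows from H\"ormander's localizations at infinity \cite[\S10.2]{Ho} and from the method of limit operators \cite{RRS}.

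Sections 2 and 3 are devoted to (I) and (II). Each begins with the statements, and they can be read independently. Section 4 proves (III) and returns to the models of \cite{UDK2}.

\medskip
\noindent{\it Notations.}\ \
We write $\T=\R/2\pi\Z$, $\lag z\rag=1+|z|$, $D=-i\pa$, and $\|\cdot\|$ for the $L^2$ norm. The product $a\cdot b$ is bilinear, and $\lag a,b\rag$ is Hermitian. Real subspaces are identified with their complexifications. The $M$-jet of $f$ at a point, that is, the list of its derivatives of order $\le M$, is written $\mathbf f$.

We use the following facts on semialgebraic sets \cite[Chapter 2]{BCR}. Closures and semialgebraic images do not increase the dimension. The dimension of a set is at most that of its projection plus that of the largest fiber. Every such set is a finite union of submanifolds, and a set of positive codimension lies in the zero set of a nonzero polynomial. If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes where $f$ does, then $|g|\le C|f|^\theta$ for some $\theta\in(0,1]$ (the \L ojasiewicz inequality).


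\section{Coupling with conservation laws}

\subsection{Main result I}

Fix a subspace $Y\subset\R^m$ containing the range of $\Ls$. Let $\Pi$ be the orthogonal projection onto $Y$, and $\so(Y)$ the space of real skew-symmetric matrices with $J=\Pi J\Pi$. If $J$ takes values in $\so(Y)$, the components of \eqref{sys} in $Y^\perp$ are conservation laws.

\begin{thm}\label{thm1}
Let $M=m^2$. There is a nonzero polynomial $\mathcal R$ on $\so(Y)^{M+1}$, depending only on $m$, $Y$ and $\Ls$, with the following property. Let $J=J(t)\in C^\infty(\T;\so(Y))$ satisfy:
\begin{description}
\item[Condition (G)] $\mathcal R\big(J(t_0),J'(t_0),\dots,J^{(M)}(t_0)\big)\ne0$ for some $t_0$.
\end{description}
Then, for any $n$ and any $A^1,\dots,A^n$, the following are equivalent.
\begin{itemize}
\item[(a)] Condition {\rm(K)} holds with $Y^\perp$ in place of $\ker L$.
\item[(b)] For every $\eps>0$, the estimate \eqref{type} holds with
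$\la(\xi)=|\xi|^2/(1+|\xi|^2)^{3+\eps}$.
\item[(c)] $\hat u(t,\xi)\to0$ as $t\to\infty$, for every $\xi\neq0$ and every value of $\hat u_0(\xi)$.
\end{itemize}
In that case, for all integers $k,\ell\ge0$,
\begin{equation}\label{decay1}
\|\pa_x^ku(t)\|\le C(1+t)^{-\frac n4-\frac k2}\|u_0\|_{L^1}+C(1+t)^{-\frac{\ell}{4+2\eps}}\|\pa_x^{k+\ell}u_0\| .
\end{equation}
\end{thm}

Condition (G) defines an open and dense subset of $C^\infty(\T;\so(Y))$. Before the proof we discuss the smallest nontrivial example.

\subsection{An example in the case $m=3$}

Consider sound waves in a rotating frame, with friction in one direction:
\begin{equation}\label{rot}
\rho_t+v_x=0,\qquad v_t+\rho_x+v-\Omega(t)w=0,\qquad w_t+\Omega(t)v=0 .
\end{equation}
Here $Y=\{\rho=0\}$, the function $\Omega$ describes the general coupling in $\so(Y)$, and (a) holds.

\begin{pro}\label{ex}
If $\Omega$ is constant, then {\rm(c)} fails for \eqref{rot}. For no smooth periodic $\Omega$ is \eqref{rot} of the type $(1,q)$ with $q<3$.
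\end{pro}

\begin{proof}
For constant $\Omega$, the vector $(\hat\rho,\hat v,\hat w)=(\Omega,0,i\xi)$ is stationary. In general,
\[
\hat v''+\hat v'+\xi^2\hat v=\Omega'\hat w-\Omega^2\hat v .
\]
Choose $|\hat u_0|=1$ with $\hat v(0)=\hat v'(0)=0$. By the third equation, $\Omega'\hat w$ and its time derivative are bounded uniformly in $t$ and $\xi$. For $|\xi|\ge1$, the fundamental solution $k$ of the left side satisfies $|k(t)|\le C|\xi|^{-1}e^{-t/2}$ and $|\int_t^\infty k|\le C\xi^{-2}e^{-t/2}$. We integrate by parts in the Duhamel term of $\Omega'\hat w$ and get
\[
\sup_t|\hat v|\le C\xi^{-2}+C|\xi|^{-1}\sup_t|\hat v| .
\]
For large $|\xi|$ the energy identity then gives $|\hat u(t,\xi)|^2\ge1-Ct\xi^{-4}$, which forces $q\ge3$.
\end{proof}

\subsection{Construction of the polynomial $\mathcal R$}

Let $b\in Y$ be a unit eigenvector of $\Ls$ with positive eigenvalue, so that $|b\cdot U|\le C|BU|$.

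\begin{lem}\label{jet}
There is a nonzero polynomial $\mathcal R$ such that {\rm(G)} implies the following. There are an interval $I_0=[t_0-a_0,t_0+a_0]$ with $0<a_0\le1$, and constants $\theta\in(0,1]$ and $C$, such that
\begin{equation}\label{loj}
\|\Pi U\|_{C^0(I_0)}\le C\mathcal E^\theta\big(\mathcal E+\|\Pi U\|_{C^M(I_0)}\big)^{1-\theta}
\end{equation}
for all real symmetric $H$, all $R\ge1+|H|$ and all smooth $U:I_0\to\C^m$, where
\[
\mathcal E=R^2\|b\cdot U\|_{C^{M+1}(I_0)}+R\,\|U'+iHU+JU\|_{C^M(I_0)} .
\]
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $b^\perp$, and put $Y_0=Y\cap b^\perp$. The matrix $J$ is described by the independent coordinates $J_0=\pi J\pi\in\so(Y_0)$ and $j=Jb\in Y_0$.

\medskip\noindent{\bf Step 1.}\ \
Consider, for $v$ with values in $b^\perp$,
\begin{equation}\label{red}
v'+(iH_0+J_0)v=0,\qquad w=\Pi v,\qquad \phi=ih\cdot v,
\end{equation}
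where $H_0$ is any real symmetric operator on $b^\perp$ and $h\in b^\perp$ is any real vector. The $M$-jets $\mathbf w,\boldsymbol\phi$ at a point are polynomial functions of $\mathbf J_0$, $H_0$, $h$ and the value of $v$ there. The last three involve $(m-1)(m+6)/2\le M$ real parameters. Let $Z$ be the closure of the set of all triples $(\mathbf J_0,\mathbf w,\boldsymbol\phi)$ obtained in this way. It is semialgebraic and is a cone in $(\mathbf w,\boldsymbol\phi)$. Its dimension exceeds that of the space of jets $\mathbf J_0$ by at most $M$. Note that $Z$ does not involve $j$.

Let $\Sigma$ be the set of $\mathbf J=(\mathbf J_0,\mathbf j)$ for which there is $(\mathbf J_0,\mathbf w,\boldsymbol\phi)\in Z$ such that the value of $w$ is nonzero and the $M$-jet of $e=j\cdot w-\phi$ vanishes. When $w\ne0$, the equation $\mathbf e=0$ imposes at least $M+1$ independent real affine conditions on $\mathbf j$, since its real and imaginary parts are triangular systems. Hence $\Sigma$ has positive codimension. We take for $\mathcal R$ a nonzero polynomial vanishing on $\Sigma$.

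\medskip\noindent{\bf Step 2.}\ \
Under (G), choose a closed ball $\mathcal B$ around $\mathbf J(t_0)$ on which $\mathcal R\neq0$, and then $I_0$ with $\mathbf J(I_0)\subset\mathcal B$. On the compact set
\[
\{\mathbf J\in\mathcal B,\ \ (\mathbf J_0,\mathbf w,\boldsymbol\phi)\in Z,\ \ |\mathbf w|+|\boldsymbol\phi|=1\},
\]
$\mathbf e=0$ implies $w=0$. We apply the \L ojasiewicz inequality, and use homogeneity and $|\boldsymbol\phi|\le|\mathbf e|+C|\mathbf w|$. This gives, at each point of $I_0$ and for all solutions of \eqref{red},
\begin{equation}\label{loj0}
|w|\le C|\mathbf e|^\theta(|\mathbf e|+|\mathbf w|)^{1-\theta}.
\end{equation}
The constant is independent of $H_0$ and $h$.

\medskip\noindent{\bf Step 3.}\ \
Write $U=v+\eta b$ with $v\in b^\perp$, and put $g=U'+iHU+JU$, $H_0=\pi H\pi$ and $h=\pi Hb$. Then
\begin{gather}
v'+(iH_0+J_0)v=F:=\pi g-\eta(ih+j),\label{red1}\\
j\cdot v-ih\cdot v=\eta'+i(b\cdot Hb)\eta-b\cdot g .\label{red2}
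\end{gather}
Fix $t\in I_0$, and note that $|\mathbf F|\le C\mathcal E/R$. We claim that there is an $M$-jet $\tilde{\mathbf v}=(\tilde v_0,\dots,\tilde v_M)$ which solves \eqref{red1} to order $M-1$ at $t$, with $|\tilde{\mathbf v}|\le C|\mathbf F|$ uniformly in $H_0$.

We use the norm $|\tilde{\mathbf v}|_a=\max_ka^{-k}|\tilde v_k|$ with $a\ge1$. Without $J_0$, the equations are $\tilde v_{k+1}+iH_0\tilde v_k=F^{(k)}$ for $k<M$. On the spectral subspace $|H_0|\le a$ we solve forward from $\tilde v_0=0$. On its complement we solve backward from $\tilde v_M=0$. This linear procedure gives $|\tilde{\mathbf v}|_a\le2Ma^{-1}|\mathbf F|_a$. Multiplication by $\mathbf J_0$ is bounded in $|\cdot|_a$ uniformly in $a$, so a Neumann series proves the claim for a large fixed $a$.

Now $\mathbf v-\tilde{\mathbf v}$ is the jet of a solution of \eqref{red}. For this solution, \eqref{red2} and $|h|\le R$ give $|\mathbf e|\le C\mathcal E$, and $\mathbf w$ differs from the jet of $\Pi U$ by at most $C\mathcal E$. Thus \eqref{loj0} implies \eqref{loj}.
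\end{proof}

\subsection{Transfer of the dissipation}

We next remove the derivatives from \eqref{loj}. Put $I_1=[t_0-\pi,t_0+\pi]$.

\begin{pro}\label{transfer}
Assume {\rm(G)}. Let $H$ be real symmetric with $1+|H|\le R$, and let $U$ solve $U'+iHU+JU=0$ on $\R$, with $|U|\equiv1$. Then
\begin{equation}\label{low}
\|\Pi U\|_{L^2(I_1)}\le C_R\|b\cdot U\|_{L^2(I_1)} .
\end{equation}
Moreover, for each $\eps>0$ there are $R_\eps$ and $C_\eps$ such that, if $R\ge R_\eps$,
\begin{equation}\label{high}
\|\Pi U\|_{C^0(I_0)}\le C_\eps R^{2+\eps}\|b\cdot U\|_{L^2(I_1)}+C_\eps R^{-1}.
\end{equation}
\end{pro}

\begin{proof}
{\bf Step 1.}\ \
We prove \eqref{low}; in this step the constants depend on $R$. By Cramer's rule,
\[
\det(\pa_t+iH)\,\Pi U=-\Pi\,{\rm adj}(\pa_t+iH)(J\Pi U).
\]
This is a monic system of order $m$ for $\Pi U$, with smooth bounded coefficients. Gronwall's inequality gives $\|\Pi U\|_{C^{M+2}(I_1)}\le C\|\Pi U\|_{C^{m-1}(I_0)}$, and interpolation improves this to
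\begin{equation}\label{ode}
\|\Pi U\|_{C^{M+2}(I_1)}\le C\|\Pi U\|_{C^0(I_0)} .
\end{equation}
Hence \eqref{loj} gives $\|\Pi U\|_{C^0(I_0)}\le C\|b\cdot U\|_{C^{M+1}(I_0)}$. Since $b\cdot U=b\cdot\Pi U$, interpolation and \eqref{ode} bound the right side by $\frac12\|\Pi U\|_{C^0(I_0)}+C\|b\cdot U\|_{L^2(I_0)}$. Together with \eqref{ode}, this proves \eqref{low}.

\medskip\noindent{\bf Step 2.}\ \
We locate the time frequencies of $U$. From now on the constants do not depend on $H$ or $R$. Put $\Delta(\tau)=1+\dist(-\tau,\spec H)$. The monodromy matrix is unitary, so $U$ is a sum of $m$ solutions $e^{i\alpha t}p(t)$, with $\alpha$ real, $p$ periodic and $|p|\le1$. The equation gives
\[
\Delta(\alpha+k)|\hat p(k)|\le|\hat p(k)|+|\widehat{Jp}(k)|,\qquad k\in\Z .
\]
Since $\Delta(\tau+k)\le\lag k\rag\Delta(\tau)$, multiplication by $J$ is bounded for each of the norms $\|\Delta(\alpha+\cdot)^l\hat p\|_{\ell^2}$. By induction all these norms of $p$ are bounded. As $\sum_k\Delta(\alpha+k)^{-2}\le C$, we obtain
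\begin{equation}\label{floquet}
U(t)=\sum_\tau c_\tau e^{i\tau t},\qquad\sum_\tau\Delta(\tau)^l|c_\tau|\le C_l\quad(l\ge0).
\end{equation}

\medskip\noindent{\bf Step 3.}\ \
We split $U$ into slowly modulated waves. Let $\delta_0>0$ be small. There are at most $m-1$ gaps between consecutive eigenvalues of $H$. So for some $\delta\in\{3^k\delta_0:0\le k<m\}$, no gap has length in $(R^\delta,R^{3\delta}]$. The eigenvalues then form groups of diameter at most $mR^\delta$, at mutual distances greater than $R^{3\delta}$. Pick an eigenvalue $\mu_\nu$ in each group, and put $\varrho=2mR^\delta$ and
\[
U_\nu(t)=\sum_{|\tau+\mu_\nu|<\varrho}c_\tau e^{i(\tau+\mu_\nu)t}.
\]
For large $R$ the intervals $|\tau+\mu_\nu|\le2\varrho$ are disjoint. Outside the windows $|\tau+\mu_\nu|<\varrho$ we have $\Delta\ge R^\delta$. Write $O(R^{-\infty})$ for quantities bounded by $C_lR^{-l}$ for every $l$. Then \eqref{floquet} gives
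\begin{equation}\label{split}
U=\sum_\nu e^{-i\mu_\nu t}U_\nu+O(R^{-\infty}),\qquad\|U_\nu\|_{C^l}\le C_l\varrho^l .
\end{equation}

The function $g_\nu=U_\nu'+i(H-\mu_\nu)U_\nu+JU_\nu$ is the sum of the terms $\pm\hat J(k)c_\tau e^{i(\tau+k+\mu_\nu)t}$ for which exactly one of $\tau$ and $\tau+k$ lies in the window. An endpoint of the window lies between these two numbers. Therefore $|k|+\Delta(\tau)\ge R^\delta$ and $|\tau+k+\mu_\nu|\le\varrho+|k|$, and so $\|g_\nu\|_{C^M}=O(R^{-\infty})$.

Let $\chi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. Up to $O(R^{-\infty})$ in $C^{M+1}$, the function $b\cdot U_\nu$ equals $\chi(D/\varrho)(e^{i\mu_\nu t}b\cdot U)$. The kernel of $\chi(D/\varrho)$ decays rapidly on the scale $1/\varrho$, so
\[
\|b\cdot U_\nu\|_{C^{M+1}(I_0)}\le C\varrho^{M+2}\|b\cdot U\|_{L^2(I_1)}+O(R^{-\infty}).
\]

\medskip\noindent{\bf Step 4.}\ \
Put $X=\|\Pi U_\nu\|_{C^0(I_0)}$ and $\mathcal E_1=R^2\varrho^{M+2}\|b\cdot U\|_{L^2(I_1)}+R^{-2}$. Interpolation and \eqref{split}, with $l$ large, give
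\[
\|\Pi U_\nu\|_{C^M(I_0)}\le C\varrho^{2M}X+C\varrho^{2M-2l}\|U_\nu\|_{C^l}\le C\varrho^{2M}X+CR^{-2}.
\]
We apply \eqref{loj} to $U_\nu$, $H-\mu_\nu$ and $2R$. This yields $X\le C\mathcal E_1^\theta(\mathcal E_1+\varrho^{2M}X)^{1-\theta}$, and hence $X\le C\varrho^{2M/\theta}\mathcal E_1$. Choose $\delta_0$ with $3^m\delta_0(M+2+2M/\theta)\le\min(\eps,1)$. Summing over $\nu$, we obtain \eqref{high}.
\end{proof}

\subsection{Energy method}

We now prove Theorem \ref{thm1}. Clearly (b) implies (c). It also implies \eqref{decay1}, by Plancherel's theorem and a splitting at $|\xi|=1$. If (a) fails, then by \cite{SK} some $A(\omega)$ has an eigenvector in $Y^\perp$. This gives an undamped plane wave, so (c) fails. It remains to derive (b) from (a).

\medskip\noindent{\bf Step 1.}\ \
The Fourier image solves $\hat u_t+i|\xi|A(\omega)\hat u+L\hat u=0$, where $|L\hat u|\le C|\Pi\hat u|$. By (a), $\lag[KA(\omega)]^{\rm sy}\hat u,\hat u\rag\ge c|\hat u|^2-C|\Pi\hat u|^2$. Differentiating $\lag iK\hat u,\hat u\rag$ and using Young's inequality, we find
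\begin{equation}\label{Kineq}
c|\xi|^2|\hat u|^2\le|\xi|\,\pa_t\lag iK\hat u,\hat u\rag+C(1+|\xi|^2)|\Pi\hat u|^2 .
\end{equation}
The same holds for solutions of $U'+iA(\xi)U+JU=0$.

Following Haraux \cite{Ha}, we compare the two equations on a period $I_1+2\pi k\subset[0,\infty)$. Let $U=\hat u$ at the left endpoint. The evolution of $U$ is unitary, so Duhamel's formula gives
\begin{equation}\label{haraux}
\sup_{I_1+2\pi k}|\hat u-U|\le C\|B\hat u\|_{L^2(I_1+2\pi k)} .
\end{equation}

\medskip\noindent{\bf Step 2.}\ \
Let $|\xi|$ be large. Integrating \eqref{Kineq} for $U$ over $I_0+2\pi k$, we get $|U|\le C\|\Pi U\|_{C^0(I_0+2\pi k)}$. We apply \eqref{high} with $R=C|\xi|$, absorb its last term, and use \eqref{haraux}. This gives
\[
|U|^2\le C|\xi|^{4+2\eps}\|B\hat u\|^2_{L^2(I_1+2\pi k)} .
\]
Thus $|\hat u|^2$ is multiplied by at most $1-c|\xi|^{-4-2\eps}$ in each period, which is (b) for these $\xi$.

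\medskip\noindent{\bf Step 3.}\ \
Let $\xi$ lie in the remaining bounded set. By \eqref{low} and \eqref{haraux}, $\int|\Pi\hat u|^2\le C\int|B\hat u|^2$ on each period. Hence $\int_{t'}^\infty|\Pi\hat u|^2\le C|\hat u(t')|^2$ for all $t'\ge0$. Since $|\hat u|$ is nonincreasing, \eqref{Kineq} gives $(t-t')|\xi|^2|\hat u(t)|^2\le C|\hat u(t')|^2$. So $|\hat u|$ is halved on every interval of length $C|\xi|^{-2}$. This completes the proof of Theorem \ref{thm1}. \qed


\section{Coupling of all components}

\subsection{Main result II}

We now let $J$ take arbitrary values in $\so(m)=\so(\R^m)$, and treat two cases together.
\begin{description}
\item[Case (T)] $J=J(t)$, and the $A^j$ are arbitrary. We put $y=t$ and $N=1$.
\item[Case (X)] $J=J(x)$, and $\det A(\omega)\ne0$ on $S^{n-1}$. We put $y=x$ and $N=n$.
\end{description}
The decay is governed by the function
\begin{equation}\label{lambda}
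\la_*(\xi)=\min_{\sigma\in\spec A(\xi)}\tr\Big[\Ls\big(I+(A(\xi)-\sigma)^2\big)^{-1}\Big].
\end{equation}
It does not involve $J$, and it always satisfies $c/(1+|\xi|^2)\le\la_*(\xi)\le C$.

We call a set of smooth periodic functions \emph{generic} if it has two properties. First, it is open among smooth periodic functions for the uniform norm. Second, there is $M$ such that, for every smooth periodic $f$, it contains $f+P$ for almost every trigonometric polynomial $P$ of degree $\le M$. A generic set is in particular dense in $C^\infty$.

\begin{thm}\label{thm2}
In each of the cases {\rm(T)} and {\rm(X)} there is a generic set $\mathcal O\subset C^\infty(\T^N;\so(m))$, independent of $\Ls$, such that for $J\in\mathcal O$ and all integers $k,\ell\ge0$,
\begin{equation}\label{decay2}
\|u(t)\|_{H^k}\le C(1+t)^{-\ell/2}\|u_0\|_{H^{k+\ell}} .
\end{equation}
If $\la_*(\xi)\ge c(1+|\xi|^2)^{-r}$ with $0<r\le1$, then $\ell/2$ may be replaced by $\ell/(2r)$. If $\inf\la_*>0$, then $\|u(t)\|_{H^k}\le Ce^{-ct}\|u_0\|_{H^k}$. In Case {\rm(T)}, the set $\mathcal O$ depends only on $m$, and \eqref{type} holds with $\la=\la_*$.
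\end{thm}

\begin{thm}\label{thm3}
In either case, let $J$ be any smooth periodic coupling, and let $S(t)$ be the map $u_0\mapsto u(t)$.
\begin{itemize}
\item[(i)] If $\inf\la_*=0$, then $\|S(t)\|_{L^2\to L^2}=1$ for all $t\ge0$.
\item[(ii)] In Case {\rm(T)}, assume that an eigenspace of some $A(\omega)$ is contained in $\ker\Ls$. In Case {\rm(X)}, assume this for all $\omega$, for a continuous eigenvalue $\sigma(\omega)$ of constant multiplicity. Then $\|S(t)\|_{H^\ell\to L^2}\ge c(1+t)^{-\ell/2}$.
\end{itemize}
\end{thm}

When the eigenvalues of $A(\omega)$ have constant multiplicities, $\inf\la_*>0$ means that no \emph{eigenspace} is contained in $\ker\Ls$. This is weaker than the Kawashima-Shizuta condition for $\Ls$, which excludes every \emph{eigenvector}. For such systems in Case (T), and for $n=1$ in Case (X), there are therefore exactly two generic behaviors: exponential decay, or the sharp rate \eqref{decay2}.

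Constant couplings do not suffice in Theorem \ref{thm2}. Take $n=5$, and identify $\R^5=\R\times\mathbb H$ and $\R^8=\mathbb H^2$, where $\mathbb H$ denotes the quaternions. Let $A(\xi_0,q)(q_1,q_2)=(\xi_0q_1+qq_2,\bar qq_1-\xi_0q_2)$, so that $A(\xi)^2=|\xi|^2$, and let $\Ls=bb^T$. For constant $J$, the positive spectral bundle of $H=A(\xi)-iJ$ over a large sphere is isomorphic to the complexified quaternionic Hopf bundle, which has nonzero second Chern class. If no eigenvector of $H$ were orthogonal to $b$, the projections of $b,Hb,H^2b,H^3b$ would trivialize this bundle. So undamped plane waves exist for every constant $J$.

The method also shows that the loss disappears if the direction of the dissipation varies. In the next statement only, the symmetric part of $L$ is not constant.

\begin{thm}\label{thm4}
Let $\det A(\omega)\ne0$ on $S^{n-1}$, and let $J\in\so(m)$ be constant. For $b$ in a generic subset of $C^\infty(\T^n;\R^m)$, the solutions with $L=J+b(x)b(x)^T$ satisfy $\|u(t)\|_{H^k}\le Ce^{-ct}\|u_0\|_{H^k}$.
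\end{thm}

\subsection{Limit systems}

In this subsection $\mathsf A(\zeta)$ is a real $m'\times m$ matrix depending linearly on $\zeta\in\R^N$, and $V$ is a smooth real $m'\times m$ matrix on $\T^N$. For a subspace $W\subset\R^N$ with an orthonormal basis $e_k$, we put $\mathsf A(\pa_W)=\sum_k\mathsf A(e_k)\pa_{e_k}$.

A \emph{relation} is a linear subspace $\Gamma\subset\R^m\times\R^{m'}$. It can be written as
\begin{equation}\label{param}
\Gamma=\{(w,Tw+v):\ w\in E,\ v\in E'\},
\end{equation}
where $E$ is its projection on the first factor, $E'=\{v:(0,v)\in\Gamma\}$, and $T$ is a real matrix. We define
\begin{gather*}
\Gamma_\zeta=\{(w,v+\mathsf A(\zeta)w):(w,v)\in\Gamma\},\\
\Lambda(\Gamma)=\{\zeta:\Gamma_\zeta=\Gamma\}=\{\zeta:\mathsf A(\zeta)E\subset E'\},
\end{gather*}
and consider the system
\begin{equation}\label{limsys}
\big(w,\ i(\mathsf A(\pa_W)+V(y_0+\cdot))w\big)\in\Gamma\quad\text{on }W .
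\end{equation}
If $w$ solves \eqref{limsys} and $\zeta\in W$, then $e^{-i\zeta\cdot y}w$ solves it with $\Gamma_\zeta$. A solution takes values in $E$. So a term $\mathsf A(e)\pa_ew$ with $e\in\Lambda(\Gamma)$ takes values in $E'$, and can be added or dropped at will.

\begin{lem}\label{lineality}
If $\Gamma_{\zeta_k}\to\Gamma'$ in the Grassmannian, then $\Lambda(\Gamma)\subset\Lambda(\Gamma')$. If in addition $|\zeta_k|\to\infty$ and $\zeta_k/|\zeta_k|\to e$, then $e\in\Lambda(\Gamma')$.
\end{lem}

\begin{proof}
The first claim follows by continuity. Any $(w,v)\in\Gamma'$ is a limit of points $(w_k,Tw_k+v_k+\mathsf A(\zeta_k)w_k)$ with $v_k\in E'$. Dividing the second entry by $|\zeta_k|$ shows that $\mathsf A(e)w\in E'$. Finally, $\{0\}\times E'$ lies in every $\Gamma_{\zeta_k}$, and hence in $\Gamma'$.
\end{proof}

Let $\mathcal G$ be a closed subset of a Grassmannian of relations, invariant under all the maps $\Gamma\mapsto\Gamma_\zeta$. Our structural condition on $V$ is the following.
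\begin{description}
\item[Condition (D)] For every $\Gamma\in\mathcal G$ and $y_0\in\T^N$, the system \eqref{limsys} on $W=\Lambda(\Gamma)^\perp$ has no nonzero smooth solution of polynomial growth.
\end{description}

\begin{pro}\label{criterion}
Assume {\rm(D)}. For each $C_0\ge1$ there is $C$ such that
\begin{equation}\label{main}
\int\kappa^2|\hat u|^2d\zeta\le C\int\kappa^2\dist\big((\hat u,i\widehat{Vu})(\zeta),\Gamma_\zeta\big)^2d\zeta
\end{equation}
for all $\Gamma\in\mathcal G$, all $u\in H^1(\R^N)$, and all continuous $\kappa>0$ with $\kappa(\zeta+\eta)\le C_0\lag\eta\rag\kappa(\zeta)$. Conversely, \eqref{main} with $\kappa=1$ implies {\rm(D)}. In particular, {\rm(D)} is open for the uniform norm of $V$.
\end{pro}

We need some notation for the proof. For $f\in\mathcal S'(W)$ and $z=(y,\zeta)\in W\times W$, put
\[
\tau_zf(y')=e^{-i\zeta\cdot y'}f(y+y'),\qquad F_f(z)=|\lag\tau_zf,\varphi\rag|,\qquad\varphi(y')=e^{-|y'|^2/2}.
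\]
Thus $F_f$ is the modulus of the short-time Fourier transform, and $F_{\tau_zf}=F_f(z+\cdot)$. We use the following standard facts \cite[Chapter 11]{Gr}. The function $F_f$ is continuous, and $\|f\|_{(s)}:=\sup\lag z\rag^{-s}F_f(z)$ is finite for some $s\ge0$. For fixed $s$, this finiteness does not depend on the nonzero Schwartz window, so it is preserved by invertible linear changes of variables. The inversion formula holds in $\mathcal S'$, and sets bounded for $\|\cdot\|_{(s)}$ are bounded in $\mathcal S'$.

We will repeatedly pass to the limit as follows. If $\tau_{z_k}f_k/F_{f_k}(z_k)$ is bounded in $\mathcal S'$, a subsequence converges, and the limit is nonzero because its pairing with $\varphi$ has modulus $1$. Derivatives converge as well. So do products with coefficients that are bounded in every $C^l$ and converge locally uniformly. By compactness, we may also assume that the relations converge and that the base points converge in $\T^N$.

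\begin{lem}\label{reduction}
Assume {\rm(D)}. If $\Gamma\in\mathcal G$ and $W^\perp\subset\Lambda(\Gamma)$, then \eqref{limsys} has no nonzero solution in $\mathcal S'(W)$.
\end{lem}

\begin{proof}
Suppose otherwise, and let $d$ be the least dimension of $W$ in a counterexample $(\Gamma,W,y_0,w)$.

\medskip\noindent{\bf Step 1.}\ \
We show that every counterexample of dimension $d$ has $W\cap\Lambda(\Gamma)=\{0\}$. Suppose that $e$ is a unit vector in this intersection, and put $W'=W\cap e^\perp$. Since the term $\mathsf A(e)\pa_e$ is immaterial, the distribution
\[
w_k(y'+\theta e)=w(y'+\theta e/k),\qquad y'\in W',
\]
solves \eqref{limsys} with the coefficient $V(y_0+y'+\theta e/k)$. Choose $s$ with $\|w\|_{(s)}<\infty$, and then $z_k$ with $F_{w_k}(z_k)\ge\frac12\lag z_k\rag^s\|w_k\|_{(s)}$. We have $\|\tau_{z_k}w_k\|_{(s)}\le2F_{w_k}(z_k)$.

In the limit we get a nonzero solution for $\Gamma'=\lim\Gamma_{\zeta_k}\in\mathcal G$, with a coefficient $V(y_1+y')$ independent of $\theta$. By Lemma \ref{lineality}, $(W')^\perp\subset\Lambda(\Gamma')$. We drop $\mathsf A(e)\pa_e$ and pair with a suitable test function of $\theta$. This produces a counterexample on $W'$, contrary to the choice of $d$.

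\medskip\noindent{\bf Step 2.}\ \
Take a counterexample of dimension $d$, with $F_w\le C\lag z\rag^{s_0}$. We show that $F_w$ decreases rapidly in the region $|\zeta|\ge|y|$. Otherwise there are $l\ge1$ and $z_k'\to\infty$ in this region with $F_w(z_k')\ge\lag z_k'\rag^{-l}$. Let $s=s_0+2(l+s_0)$, and let $z_k$ maximize $\lag z-z_k'\rag^{-s}F_w(z)$. Then $\|\tau_{z_k}w\|_{(s)}\le F_w(z_k)$, and
\[
\lag z_k'\rag^{-l}\le\lag z_k-z_k'\rag^{-s}F_w(z_k)\le C\lag z_k-z_k'\rag^{s_0-s}\lag z_k'\rag^{s_0}.
\]
Hence $|z_k-z_k'|\le C\lag z_k'\rag^{1/2}$, and so $|\zeta_k|\to\infty$. The limit is a counterexample on $W$ whose relation satisfies $W\cap\Lambda(\Gamma')\neq\{0\}$, by Lemma \ref{lineality}. This contradicts Step 1.

It follows that $F_w(y,\zeta)\le C_l\lag y\rag^{s_0+l}\lag\zeta\rag^{-l}$ everywhere, for all $l$. By the inversion formula, $w$ is smooth and of polynomial growth. Step 1 also gives $W=\Lambda(\Gamma)^\perp$. This contradicts (D).
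\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Suppose that (D) holds and \eqref{main} fails. Then there are $\Gamma^k$, $\kappa_k$, $u_k$ and $g_k=(g_k^1,g_k^2)\in L^2$ with
\[
\|\kappa_k\hat u_k\|=1,\qquad\|\kappa_k\hat g_k\|\le1/k,\qquad(\hat u_k,i\widehat{Vu_k})-\hat g_k\in\Gamma^k_\zeta .
\]
In the physical variables the last property reads
\begin{equation}\label{approx}
\big(u_k-g_k^1,\ i\mathsf A(\pa)(u_k-g_k^1)+iVu_k-g_k^2\big)\in\Gamma^k .
\end{equation}
Put $\psi(y)=(1+|y|^2)^{-N}$ and $\|f\|_*=\|\lag\eta\rag^{-N-1}\widehat{\psi f}(\eta)\|$. Sets bounded in this norm are bounded in $\mathcal S'$. Plancherel's theorem in $y$ gives
\[
\int|\widehat{\psi\tau_zf}(\eta)|^2dy=c\int|\hat\psi(\zeta+\eta-\zeta')|^2|\hat f(\zeta')|^2d\zeta',
\]
and similarly with $\varphi$ in place of $\psi$. We use $\kappa(\zeta)\le C_0\lag\eta\rag\lag\zeta+\eta-\zeta'\rag\kappa(\zeta')$ and $\kappa(\zeta')\le C_0\lag\zeta-\zeta'\rag\kappa(\zeta)$, and deduce
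\[
\int\kappa(\zeta)^2\|\tau_zf\|_*^2\,dz\le C\|\kappa\hat f\|^2,\qquad
\int\kappa(\zeta)^2F_f(z)^2dz\ge c\|\kappa\hat f\|^2 .
\]
Consequently there are points $z_k$ with
\[
\|\tau_{z_k}u_k\|_*^2+k^2\|\tau_{z_k}g_k\|_*^2<CF_{u_k}(z_k)^2 .
\]
We apply $\tau_{z_k}$ to \eqref{approx}, divide by $F_{u_k}(z_k)$ and pass to the limit. This gives a nonzero tempered solution of \eqref{limsys} on $\R^N$ for the relation $\lim\Gamma^k_{\zeta_k}$, which contradicts Lemma \ref{reduction}.

Conversely, assume \eqref{main} with $\kappa=1$, and let $w$ be a smooth solution of polynomial growth on $W=\Lambda(\Gamma)^\perp$. Let $\chi$ be a radial cutoff, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $y'\in W$ and $y''\in W^\perp$ put
\[
u(y_0+y'+y'')=\chi(y'/R)\chi(y''/\delta)w(y').
\]
The derivatives in $y''$ can be dropped. Thus $(u,i(\mathsf A(\pa)+V)u-h)\in\Gamma$, where
\[
|h|\le C(R^{-1}+\delta)\,1_{\{|y'|\le2R\}}\,|\chi(y''/\delta)w(y')| .
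\]
The distance in \eqref{main} is at most $|\hat h|$. Taking $\delta=1/R$, we get
\[
\|w\|_{L^2(|y'|\le R)}\le CR^{-1}\|w\|_{L^2(|y'|\le2R)}\qquad(R\ge1).
\]
Polynomial growth forces $w=0$. Finally, \eqref{main} with $\kappa=1$ is stable under uniformly small changes of $V$, which gives the openness.
\end{proof}

\subsection{Verification of Condition (D)}

We take $m'=m$ and $V=J$, with $\mathsf A(\zeta)=\zeta I$ in Case (T) and $\mathsf A=A$ in Case (X). For real symmetric $H$ and $b\in S^{m-1}$ put
\[
\Gamma(H,b)=\{(w,Hw):\ b\cdot w=0\}.
\]
For this relation, \eqref{limsys} says that $(\mathsf A(\pa_W)+J+iH)w=0$ and $b\cdot w=0$. We have $\Gamma(H,b)_\zeta=\Gamma(H+\mathsf A(\zeta),b)$. In Case (T), let $\mathcal G$ be the closure of the set of all $\Gamma(H,b)$. In Case (X), let it be the closure of the set of those with $H=\tau+A(\xi)$, $(\tau,\xi)\in\R^{1+n}$. We define $\mathcal O$ as the set of all $J$ satisfying (D).

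\begin{pro}\label{generic}
The set $\mathcal O$ is generic.
\end{pro}

\begin{proof}
Openness was shown in Proposition \ref{criterion}. We shall find semialgebraic sets of $M$-jets, with codimension tending to infinity with $M$, such that a solution violating (D) forces $\mathbf J(y)$ into one of them for some $y$. There is one exception, treated separately.

For $d\ge1$ put $n_M=\binom{M+d}{d}$, so that $n_{M+1}-n_M=o(n_M)$. We use the following count.
\begin{itemize}
\item[$(*)$] Let $\Phi=0$ be $l$ real first-order equations for $k$ real functions $w$ of $d$ variables. The $(M+1)$-jets that solve them to order $M$, and at which $\pa\Phi/\pa(\pa_1w)$ has rank $l$, form a set of dimension at most $kn_{M+1}-ln_M$.
\end{itemize}
Indeed, order the multi-indices by $(|\alpha|,\alpha_1)$. The derivatives of $\pa^\alpha\Phi$ with respect to $\pa^{\alpha'}\pa_1w$ then form a block triangular matrix whose diagonal blocks have rank $l$.

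\medskip\noindent{\bf Step 1.}\ \
Every $\Gamma\in\mathcal G$ has dimension $m-1$ and is isotropic for the form $w\cdot v'-v\cdot w'$, since this is true of each $\Gamma(H,b)$. In the notation \eqref{param} we thus have $E'\perp E$ and $(E')^\perp=E\oplus\R\beta$, with a unit vector $\beta\perp E$. We may assume $E\ne\{0\}$. Then at least one of the following holds:
\begin{itemize}
\item[($\alpha$)] the form $w\cdot\mathsf A(\omega)w'$ is nondegenerate on $E$ for some $\omega\in\R^N$;
\item[($\beta$)] we are in Case (X), and $\Gamma=\Gamma(\tau+A(\xi),b)$.
\end{itemize}
In Case (T), ($\alpha$) is trivial. In Case (X), if ($\beta$) fails, then $\Gamma$ is a limit along a sequence $(\tau_k,\xi_k)\to\infty$ with some limiting direction $(\tau_*,\xi_*)$. It follows that $\tau_*+A(\xi_*)$ vanishes on $E$. Since $\det A(\omega)\ne0$, we have $\tau_*\ne0$, and ($\alpha$) holds with $\omega=\xi_*$.

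\medskip\noindent{\bf Step 2.}\ \
Consider ($\alpha$), with $W=\Lambda(\Gamma)^\perp$ and $d=\dim W$. For $\zeta\in W^\perp$ we have $\mathsf A(\zeta)E\subset E'\subset E^\perp$. So we may take $\omega\in W$. In particular $d\ge1$, and we use $\omega$ as the first coordinate direction. Let $\pi_E$ be the orthogonal projection onto $E$. Then \eqref{limsys} means that $w\in E$ and
\begin{gather}
\pi_E\big(\mathsf A(\pa_W)+J+iT\big)w=0,\label{a1}\\
j\cdot w=\beta\cdot\big(\mathsf A(\pa_W)+iT\big)w,\qquad j=\pi_EJ\beta .\label{a2}
\end{gather}
The key point is that $j$ does not occur in \eqref{a1}.

We work at a point where $w\ne0$. Fix $\Gamma$, and fix all coordinates of $\mathbf J$ other than the jet of $j$ along $W$. By $(*)$, the jets of $w$ allowed by \eqref{a1} have dimension at most $2m(n_{M+1}-n_M)$. For each of them, \eqref{a2} imposes at least $n_M$ independent real affine conditions on the jet of $j$. Since $\Gamma$ ranges over a semialgebraic set of fixed dimension, the resulting set of jets $\mathbf J$ has codimension at least $n_M-o(n_M)$.

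\medskip\noindent{\bf Step 3.}\ \
Consider ($\beta$). Here $W=\R^n$ and $d=n$. After multiplication by $e^{i\xi\cdot x}$, the solution $w=w_1+iw_2$ satisfies $w_1,w_2\in b^\perp$ and
\begin{equation}\label{b1}
(A(\pa)+J)w_1=\tau w_2,\qquad(A(\pa)+J)w_2=-\tau w_1 .
\end{equation}
The parameters $(\tau,b)$ contribute a bounded number of dimensions.

Suppose first that $w_1,w_2$ are linearly independent at some point. Replacing $w$ by $iw$ if necessary, we have $A^1w_1\notin\R b$ there. The skew-symmetry of $J$ yields two equations free of $J$:
\[
w_1\cdot A(\pa)w_1=\tau w_1\cdot w_2,\qquad
w_2\cdot A(\pa)w_1+w_1\cdot A(\pa)w_2=\tau(|w_2|^2-|w_1|^2).
\]
They have rank $2$ with respect to $(\pa_1w_1,\pa_1w_2)\in b^\perp\times b^\perp$. By $(*)$, the jets of $w$ have dimension at most $(2m-2)n_{M+1}-2n_M$. The map $J\mapsto(Jw_1,Jw_2)$ has rank $2m-3$. So for each jet of $w$, \eqref{b1} imposes at least $(2m-3)n_M$ conditions on $\mathbf J$. The codimension is at least $n_M-o(n_M)$.

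Otherwise $w=e^{i\theta}v$ on an open set, with $\theta$ and $v\neq0$ real and smooth. Dividing the equation by $e^{i\theta}$ and taking the real part gives $(A(\pa)+J)v=0$, and hence $v\cdot A(\pa)v=0$. If $A^lv\notin\R b$ for some $l$ at some point, then by $(*)$ the jets of $v$ have dimension at most $(m-1)n_{M+1}-n_M$. Each of them imposes $(m-1)n_M$ conditions on $\mathbf J$, and the codimension is again at least $n_M-o(n_M)$.

In the remaining case, $A(\omega)v\in\R b$ for all $\omega$, on an open set. As $A(\omega)$ is invertible, this forces $n=1$ and $v=\phi e$, where $e=(A^1)^{-1}b\perp b$. The equation becomes $\phi'b+\phi Je=0$, so $Je\in\R b$ on an interval. For $m\ge3$ this amounts to $(m-2)n_M$ conditions on $\mathbf J$. For $m=2$ we have $w=\tilde\phi e$ on the whole line, with $\tilde\phi'=-(b\cdot Je)\tilde\phi$. Polynomial growth then requires $\int_\T J=0$. This is the exception mentioned above.

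\medskip\noindent{\bf Step 4.}\ \
Fix $M$ so that the union $\Sigma$ of the finitely many sets found above has codimension greater than $N$. Let $\mathcal P$ be the space of $\so(m)$-valued trigonometric polynomials of degree $\le M$. Their $M$-jets at any given point are arbitrary. So for any $J$, the map which sends $(P,y)$ to the $M$-jet of $J+P$ at $y$ is a submersion. The preimage of $\Sigma$ is a finite union of manifolds of dimension less than $\dim\mathcal P$, and its projection to $\mathcal P$ has measure zero. In the exceptional case we also remove the hyperplane $\int_\T(J+P)=0$. For all other $P$ we have $J+P\in\mathcal O$.
\end{proof}

\subsection{Decay estimates}

We now prove Theorem \ref{thm2}. Let $J\in\mathcal O$.

\medskip\noindent{\bf Step 1.}\ \
For real symmetric $H$ put $G=(I+iH)^{-1}$ and $\kappa_b(H)=|Gb|$. The resolvent identity gives
\begin{equation}\label{temperate}
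\kappa_b(H')\le(1+|H'-H|)\,\kappa_b(H).
\end{equation}
We claim that
\begin{equation}\label{distance}
\dist\big((w,v),\Gamma(H,b)\big)\le3|v-Hw|+|b\cdot w|/\kappa_b(H).
\end{equation}
The map $p\mapsto(Gp,HGp)$ is an isometry, and it sends the hyperplane $(Gb)\cdot p=0$ onto $\Gamma(H,b)$. Put $f=v-Hw$ and $p=w+iv$. Then $(Gp,HGp)=(w+iGf,v-Gf)$. The distance from $p$ to the hyperplane is $|b\cdot w+i(Gb)\cdot f|/\kappa_b$. Since $|G|\le1$, this proves \eqref{distance}.

We apply \eqref{main} with the weight $\kappa_b(H+\mathsf A(\zeta))\le1$. We then sum over an orthonormal basis of eigenvectors $b$ of $\Ls$, with the eigenvalues as coefficients. With $\kappa(H)^2=\tr[\Ls(I+H^2)^{-1}]$, we obtain
\begin{equation}\label{key}
\|\kappa(H+\mathsf A(D))f\|\le C\|h\|+C\|Bf\|,\qquad h=(\mathsf A(\pa)+J+iH)f,
\end{equation}
for $f\in H^1(\R^N)$. In Case (T) we take $H=A(\xi)$ and write $\zeta=\tau$. In Case (X) we take $H=\tau I$ and write $\zeta=\xi$. In both cases $H+\mathsf A(\zeta)=\tau+A(\xi)$.

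Let $a=1+2\|J\|_{L^\infty}$. Where $\dist(-\tau,\spec A(\xi))>a$, we have $|\hat f|\le a^{-1}(|\hat h|+|\widehat{Jf}|)$. This part of $f$ has norm at most $\|h\|+\frac12\|f\|$. Elsewhere, \eqref{temperate} gives $\kappa^2\ge\la_*(\xi)/(1+a)^2$, and in Case (X) also $|\xi|\le C\lag\tau\rag$. Let $r\in[0,1]$ satisfy $\la_*\ge c(1+|\xi|^2)^{-r}$; the value $r=1$ is always allowed. We conclude that
\begin{equation}\label{key2}
\mu\|f\|\le C\|h\|+C\|Bf\|,\qquad
\mu=\begin{cases}\la_*(\xi)^{1/2}&\text{in Case (T)},\\ \lag\tau\rag^{-r}&\text{in Case (X)}.\end{cases}
\end{equation}

\medskip\noindent{\bf Step 2.}\ \
In Case (T), take $f=\chi\,\hat u(\cdot,\xi)$. Here $\chi$ is piecewise linear, equal to $1$ on $[t'+1,t]$ and to $0$ outside $[t',t+1]$. Then $h=\chi'\hat u-\chi B^2\hat u$, and the energy identity bounds the right side of \eqref{key2} by $C|\hat u(t')|$. Hence
\[
(t-t'-1)\la_*(\xi)|\hat u(t)|^2\le C|\hat u(t')|^2 .
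\]
Iteration gives \eqref{type} with $\la=\la_*$. The other estimates follow by Plancherel's theorem.

\medskip\noindent{\bf Step 3.}\ \
In Case (X), put $\mathcal A=A(\pa)+L$. By ellipticity, the domain of $\mathcal A^k$ is $H^k$, and
\begin{equation}\label{elliptic}
c\|f\|_{H^k}\le\sum_{l\le k}\|\mathcal A^lf\|\le C\|f\|_{H^k}.
\end{equation}
If $g=(i\tau+\mathcal A)f$, then $\|Bf\|^2\le\|g\|\|f\|$ and $\|h\|\le\|g\|+C\|Bf\|$. So \eqref{key2} gives $\|f\|\le C\lag\tau\rag^{2r}\|g\|$. The semigroup $e^{-t\mathcal A}$ is contractive, so any spectral point on $i\R$ would be an approximate eigenvalue. Thus $i\R$ lies in the resolvent set, and $\|(i\tau+\mathcal A)^{-1}\|\le C\lag\tau\rag^{2r}$.

For a contraction semigroup on a Hilbert space, this bound implies exponential decay if $r=0$ (Gearhart-Pr\"uss \cite{Pr}). If $r>0$, it implies $\|e^{-t\mathcal A}\mathcal A^{-1}\|\le C(1+t)^{-1/(2r)}$ (Borichev-Tomilov \cite[Theorem 2.4]{BT}). We take the $\ell$-th power and use \eqref{elliptic}. This proves Theorem \ref{thm2}. \qed

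\begin{proof}[Proof of Theorem \ref{thm4}]
Take $m'=m+1$, $\mathsf A(\zeta)w=(A(\zeta)w,0)$ and $Vw=(Jw,b\cdot w)$. Let $\mathcal G$ be the closure of the set of relations $\{(w,(Hw,0)):w\in\R^m\}$ with $H=\tau+A(\xi)$. Up to the last zero entry, its elements are isotropic subspaces of $\R^{2m}$ of dimension $m$. By the argument in Step 1 of Proposition \ref{generic}, they all satisfy ($\alpha$), because now $E=\R^m$ at finite $(\tau,\xi)$. The system \eqref{limsys} consists of \eqref{a1} and $b\cdot w=0$.

Steps 2 and 4 of that proof, with $\pi_Eb$ in place of $j$, show that (D) holds for generic $b$. Then \eqref{main} with $\kappa=1$ gives $\|f\|\le C\|h\|+C\|b\cdot f\|$. Step 3 above applies with $r=0$.
\end{proof}

\subsection{Optimality}

We prove Theorem \ref{thm3}. By linearity we may use complex solutions. Let $0\ne\chi\in C_c^\infty(\R^n)$.

\medskip\noindent{\bf Step 1.}\ \
Suppose that $\la_*(\xi_k)\to0$. Let $\sigma_k$ attain the minimum in \eqref{lambda}, put $H_k=A(\xi_k)-\sigma_k$, and let $e_k\in\ker H_k$ be a unit vector. Write the solution with data $e^{i\xi_k\cdot x}\chi e_k$ as $e^{i(\xi_k\cdot x-\sigma_kt)}w_k$. Then
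\[
(\pa_t+A(\pa)+L+iH_k)w_k=0 .
\]
The first derivatives of $w_k$ in $t$ and $x$ are bounded in $L^2$ at $t=0$. By the energy estimate, they are at most $C(1+t)$ at time $t$. The equation gives $\|(I+iH_k)w_k\|\le C(1+t)$, so $\|Bw_k\|\le C(1+t)\la_*(\xi_k)^{1/2}\to0$. With \eqref{energy}, this proves (i).

\medskip\noindent{\bf Step 2.}\ \
For (ii), let $R$ be a large integer. In Case (T), let $\sigma$ be the eigenvalue of $A(\omega)$ in question. In Case (X), extend $\sigma$ homogeneously with degree one and put $\sigma_R=\sigma(R,0,\dots,0)$. For $\zeta\in\Z^N$ define
\begin{align*}
&\text{(T)}&H(\zeta)&=\zeta+R(A(\omega)-\sigma),&\mu(\zeta)&=\zeta;\\
&\text{(X)}&H(\zeta)&=A(\zeta)-\sigma_R,&\mu(\zeta)&=\sigma(\zeta)-\sigma_R .
\end{align*}
Then $\mu$ is a Lipschitz eigenvalue of $H$, and it vanishes at a lattice point. For small fixed $\delta$, consider the finite set $Z_R=\{\zeta\in\Z^N:|\mu(\zeta)|\le\delta R\}$. On $Z_R$ we have $|\zeta|\le CR$, and the other eigenvalues of $H(\zeta)$ have modulus at least $\delta R$. Hence $|H(\zeta)w|\ge|\mu(\zeta)||w|$ and $|H(\zeta)w|\ge cR|Bw|$ there.

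Compress $iH(D)+J$ to the trigonometric polynomials with frequencies in $Z_R$. The result is skew-Hermitian, and it has an eigenvalue $i\tau_0$ with $|\tau_0|\le\|J\|_{L^\infty}$. A normalized eigenfunction $f$ satisfies $|H\hat f|\le C|\hat f|+|\widehat{Jf}|$ on $Z_R$. Multiplication by $J$ is bounded for each weight $\lag\mu\rag^l$. By induction, $\lag\mu\rag^l\hat f$ and $\lag\mu\rag^l\widehat{Jf}$ are bounded in $\ell^2$ for every $l$. Therefore, in $L^2(\T^N)$,
\[
\|Bf\|\le CR^{-1},\qquad\|(iH(D)+J-i\tau_0)f\|\le CR^{-2}.
\]
In Case (T), the second bound also shows that $|f(t)|$ is constant up to $O(R^{-2})$.

\medskip\noindent{\bf Step 3.}\ \
Multiply $e^{iR(\omega\cdot x-\sigma t)-i\tau_0t}f(t)$ in Case (T), or $e^{-i(\sigma_R+\tau_0)t}f(x)$ in Case (X), by $\chi(x/R^2)$. Normalize the resulting function $v$ so that $\|v(0)\|=1$. Then $\|v(0)\|_{H^\ell}\le CR^\ell$. With $h=(\pa_t+A(\pa)+J)v$, we have
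\[
\int_0^t\big(\|h\|+\|Bv\|^2\big)dt'\le C(1+t)R^{-2}.
\]
Let $u$ be the solution with data $v(0)$. The difference $v-u$ solves \eqref{sys} with the source $h+B(Bv)$, so the energy estimate gives
\[
\|(v-u)(t)\|\le C\int_0^t\|h\|dt'+C\Big(\int_0^t\|Bv\|^2dt'\Big)^{1/2}.
\]
Also $\|v(t)\|\ge1-\int_0^t\|h\|dt'$. Hence $\|u(t)\|\ge1/2$ as long as $1+t\le cR^2$, which proves (ii). \qed


\section{Applications}

\subsection{Nonlinear stability}

Consider
\begin{equation}\label{nonlin}
A^0(u)u_t+\sum_{j=1}^nA^j(u)u_{x_j}+Lu=g(u).
\end{equation}
The matrices $A^j(u)$ are symmetric and smooth near $0$, with $A^0(0)=I$ and $A^j(0)=A^j$. The function $g$ is smooth, with $g(u)=O(|u|^2)$. No entropy is required.

\begin{thm}\label{thm5}
{\rm(i)} In Case {\rm(T)} or {\rm(X)}, let $J\in\mathcal O$ and $n\ge1$. Let $k\ge[n/2]+2$ and $\ell\ge3$ be integers, and put $s=k+\ell+1$. If $E_0=\|u_0\|_{H^s}$ is small, then \eqref{nonlin}, \eqref{ID} has a unique global solution $u\in C([0,\infty);H^s)$, and
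\begin{equation}\label{nl1}
\|u(t)\|_{H^s}+(1+t)^{\ell/2}\|u(t)\|_{H^k}\le CE_0 .
\end{equation}

{\rm(ii)} In the setting of Theorem \ref{thm1}, assume {\rm(G)} and {\rm(a)}. Let $n\ge3$, and let $s\ge4n+3$ be an integer. If $E_0=\|u_0\|_{H^s}+\|u_0\|_{L^1}$ is small, then there is a unique global solution in the same class, and
\begin{equation}\label{nl2}
\|u(t)\|_{H^s}+(1+t)^{n/4}\|u(t)\|_{H^1}+(1+t)^{n/2}\|u(t)\|_{W^{1,\infty}}\le CE_0 .
\end{equation}
\end{thm}

\begin{proof}
We combine an energy estimate of high order with decay at low order, as in Klainerman-Ponce \cite{KP}. Local solutions exist by \cite{Ka}, and they can be continued as long as they remain small in $H^s$. Let $\mathcal M(t)$ be the supremum over $[0,t]$ of the left side of \eqref{nl1} or \eqref{nl2}. By a continuity argument, it suffices to show that $\mathcal M^2\le CE_0^2+C\mathcal M^3$ while $\mathcal M$ is small.

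\medskip\noindent{\bf Step 1.}\ \
Let $Q$ run over $\pa_x^\alpha$ with $|\alpha|\le s$ if $J=J(t)$, and over $\pa_t^l$ with $l\le s$ if $J=J(x)$. These operators commute with $L$, so
\[
\Big(A^0(u)\pa_t+\sum_jA^j(u)\pa_{x_j}+L\Big)Qu=Qg(u)-[Q,A^0(u)]u_t-\sum_j[Q,A^j(u)]u_{x_j}.
\]
We eliminate the time derivatives on the right by \eqref{nonlin}. The right side becomes a sum of products of at least two factors $\pa_x^{\alpha_i}u$, with bounded coefficients, where $|\alpha_i|\le s$ and $\sum|\alpha_i|\le s+1$. By the Gagliardo-Nirenberg inequalities, its norm is at most $C\|u\|_{W^{1,\infty}}\|u\|_{H^s}$. The energy identity, justified by Friedrichs' lemma, gives
\[
\frac{d}{dt}\sum_Q\int A^0(u)Qu\cdot Qu\,dx\le C\|u\|_{W^{1,\infty}}\|u\|_{H^s}^2 .
\]
The sum is equivalent to $\|u\|_{H^s}^2$. In Case (X), this follows from \eqref{elliptic} and $\|\pa_t^lu-(-\mathcal A)^lu\|\le C\|u\|_{H^s}^2$.

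Put $\gamma=\ell/2$ in (i) and $\gamma=n/2$ in (ii). Then $\gamma>1$ and $\|u\|_{W^{1,\infty}}\le C\mathcal M(1+t)^{-\gamma}$. Hence $\|u\|_{H^s}^2\le CE_0^2+C\mathcal M^3$.

\medskip\noindent{\bf Step 2.}\ \
Write \eqref{nonlin} as \eqref{sys} with a source $\mathcal N$. Then
\[
\|\mathcal N\|_{H^{s-1}}\le C\|u\|_{W^{1,\infty}}\|u\|_{H^s},\qquad\|\mathcal N\|_{L^1}\le C\|u\|_{H^1}^2 .
\]
The first quantity, and in (ii) also the second, is at most $C\mathcal M^2(1+t)^{-\gamma}$. By periodicity, the linear estimates hold from any initial time. In (i), the linear evolution maps $H^{s-1}$ to $H^k$ with norm $O((1+t)^{-\gamma})$. In (ii) we use Theorem \ref{thm1}(b) with $\eps=1$. It shows that the evolution maps $L^1\cap H^{s-1}$ to $H^1$ with norm $O((1+t)^{-\gamma/2})$, and to $W^{1,\infty}$ with norm $O((1+t)^{-\gamma})$. For $0\le\beta\le\gamma$,
\[
\int_0^t(1+t-t')^{-\beta}(1+t')^{-\gamma}dt'\le C(1+t)^{-\beta}.
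\]
So Duhamel's formula bounds the weighted terms in $\mathcal M$ by $CE_0+C\mathcal M^2$. This completes the proof.
\end{proof}

As an example, consider the compressible Euler equations in $\R^3$ with friction in one fixed direction $b\ne0$:
\[
\rho_t+{\rm div}(\rho v)=0,\qquad v_t+v\cdot\nabla v+\rho^{-1}\nabla p(\rho)+\Omega(t)\times v+(b\cdot v)b=0,
\]
where $p'>0$. With the velocity and a normalized enthalpy as unknowns, the system has the form \eqref{nonlin}. Here $Y$ is the space of velocities, and (a) holds. Thus constant states at rest with positive density are asymptotically stable for an open and dense set of periodic $\Omega$. This set contains arbitrarily small $\Omega$.

\subsection{Revisit Models I and II}

In both models of \cite{UDK2}, $n=1$, $m$ is even, $A=A^1$ is invertible and $\Ls$ has rank one.

In Model I, $A$ is the direct sum of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and an irreducible tridiagonal matrix $A'$ with zero diagonal. The damping acts on $u_m$, and $(\ker L)^\perp$ is spanned by $e_1,e_4,e_m$. In Model II, $A$ is the direct sum of the blocks $a_{2j}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with $a_2=1$. The damping acts on $u_2$, and $\ker L$ is spanned by $e_1,e_m$.

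In neither model does $\ker L$ contain an eigenvector of $A$. By Theorem \ref{thm1}, an arbitrarily small periodic change of $J$ that keeps all the conservation laws gives the type $(1,3+\eps)$, for every $m$. In particular, the $L^2$ norm then decays like $t^{-1/4}$ for data in $L^1\cap H^2$.

If instead all components are coupled generically, in $t$ or in $x$, then Theorems \ref{thm2} and \ref{thm3} give a complete answer. Model I decays exponentially exactly when $1\in\spec A'$, and Model II exactly when all $a_{2j}^2=1$. In all other cases \eqref{decay2} holds and is sharp.

\begin{thebibliography}{99}

\bibitem{ACO} F. Alabau-Boussouira, J.-M. Coron and G. Olive, Internal controllability of first order quasi-linear hyperbolic systems with a reduced number of controls, {\it SIAM J. Control Optim.} {\bf 55} (2017), 300--323.

\bibitem{BZ} K. Beauchard and E. Zuazua, Large time asymptotics for partially dissipative hyperbolic systems, {\it Arch. Ration. Mech. Anal.} {\bf 199} (2011), 177--227.

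\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, {\it Math. Ann.} {\bf 347} (2010), 455--478.

\bibitem{CL} J.-M. Coron and P. Lissy, Local null controllability of the three-dimensional Navier-Stokes system with a distributed control having two vanishing components, {\it Invent. Math.} {\bf 198} (2014), 833--880.

\bibitem{CDI} H. Crauel, T. Damm and A. Ilchmann, Stabilization of linear systems by rotation, {\it J. Differential Equations} {\bf 234} (2007), 412--438.

\bibitem{CDZ} T. Crin-Barat, N. De Nitti and E. Zuazua, On the decay of one-dimensional locally and partially dissipated hyperbolic systems, arXiv:2206.00555.

\bibitem{CLSZ} T. Crin-Barat, L. Liverani, L.-Y. Shou and E. Zuazua, Large-time asymptotics for hyperbolic systems with non-symmetric relaxation: an algorithmic approach, arXiv:2503.00236.

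\bibitem{CSZ} T. Crin-Barat, L.-Y. Shou and Q. Zhu, Long-time dynamics of partially dissipative hyperbolic systems with non-autonomous coefficients, arXiv:2609.11329.

\bibitem{Gr} K. Gr\"ochenig, {\it Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{Gro} M. Gromov, {\it Partial Differential Relations}, Springer, 1986.

\bibitem{HN} B. Hanouzet and R. Natalini, Global existence of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, {\it Arch. Ration. Mech. Anal.} {\bf 169} (2003), 89--117.

\bibitem{Ha} A. Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, {\it Portugal. Math.} {\bf 46} (1989), 245--258.

\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, {\it Arch. Ration. Mech. Anal.} {\bf 58} (1975), 181--205.

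\bibitem{KP} S. Klainerman and G. Ponce, Global, small amplitude solutions to nonlinear evolution equations, {\it Comm. Pure Appl. Math.} {\bf 36} (1983), 133--141.

\bibitem{MU} Y. Maekawa and Y. Ueda, Characterization of dissipative structures for first-order symmetric hyperbolic system with general relaxation, {\it Mathematics} {\bf 9} (2021), 728.

\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, {\it Trans. Amer. Math. Soc.} {\bf 284} (1984), 847--857.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, {\it Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, {\it Hokkaido Math. J.} {\bf 14} (1985), 249--275.

\bibitem{SM} L. M. Silverman and H. E. Meadows, Controllability and observability in time-variable linear systems, {\it SIAM J. Control} {\bf 5} (1967), 64--73.

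\bibitem{Ue} Y. Ueda, New stability criterion for the dissipative linear system and analysis of Bresse system, {\it Symmetry} {\bf 10} (2018), 542.

\bibitem{UDK1} Y. Ueda, R.-J. Duan and S. Kawashima, Decay structure for symmetric hyperbolic systems with non-symmetric relaxation and its application, {\it Arch. Ration. Mech. Anal.} {\bf 205} (2012), 239--266.

\bibitem{UDK2} Y. Ueda, R.-J. Duan and S. Kawashima, Decay structure of two hyperbolic relaxation models with regularity-loss, arXiv:1407.6449.

\bibitem{UKS} T. Umeda, S. Kawashima and Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, {\it Japan J. Appl. Math.} {\bf 1} (1984), 435--457.

\bibitem{Yo} W.-A. Yong, Entropy and global existence for hyperbolic balance laws, {\it Arch. Ration. Mech. Anal.} {\bf 172} (2004), 247--266.

\end{thebibliography}

\end{document}
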